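# Optimal-Size Completions for Records of Structured Quantum Circuits: A Square-Root Law, Executable Refusal, and Shot Overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

A record of a quantum circuit merges measured outcomes and can thereby hide the response to a control change. Cho and Lee proved that a finite measurement library either completes a record, in the sense of integral closure, or is certifiably unable to do so. Their completion may use the whole library and all its outcomes. Their refusal need not correspond to a real control path, and their criterion does not determine shot counts when a baseline probability vanishes.

We remove these restrictions. Consider a circuit with $d$ controls, each used in at most $n$ rotations, with any number of qubits and arbitrary control-independent noise. Either one admissible real-analytic arc defeats every adaptive use of the library, or a small record preserves the shot cost along all arcs up to a constant factor. For fixed $d$, the worst-case number of outcomes is $\Theta(n^{(d-1)/2})$ for a deterministic record and $\Theta(n^{d-1})$ for a partition drawn without knowledge of the device. For a randomized record it is exactly $d+2$ when $d\ge2$ and $n\ge4$.

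The first bound follows from a sharp square-root law for integral closures in Noetherian local domains. We also construct deterministic records with explicit shot overhead. For fixed $d$, $n$ and readout-flip rate, their size and overhead grow at most linearly with the number of qubits. All results are theoretical.

## 1. Introduction

Structured quantum circuits are usually monitored through a few statistics of the measured bitstring. Cho and Lee [1] ask when such a record retains the response along every analytic control arc. Their main result is a library-relative completion theorem. Given $L$ executable augmentations, a procedure guided by Rees valuations reaches the integral closure of the target response ideal in at most $L$ additions, or returns a valuation showing that the library cannot reach it.

That theorem leaves three questions open.

1. **Size.** How small can a completed record be? The Fisher branch of the theorem needs at most $d$ settings, but it sees only first-order responses. The all-arc branch bounds neither the settings, beyond $L$, nor the outcomes.
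2. **Execution.** Does a refusal yield an experiment? In [1] this requires an additional real-accessibility hypothesis.
3. **Cost.** How many extra shots does a complete record require? Constants and support boundaries are set aside in [1].

The three-qubit circuit of [1] shows that the last two questions matter. On that circuit the algebraic criterion refuses one record that loses no Hellinger distance, and approves another that squares the number of shots (Section 2.3).

In statistics, quantizers preserving the Hellinger distance of one pair of laws are well understood [2,3], and random partitions are used for domain compression [4]. In quantum tomography, generic measurements identify semialgebraic families with few outcomes [5]. Fixed low-weight readouts can retain an exponentially small share of the Fisher information [6]. These results do not give the size of a partition that must serve a continuum of possibly singular responses.

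We answer all three questions. Put
$$M_s=(2sn+1)^{d-1}.$$
The following bounds are independent of the number of qubits, the noise, and the library size.

| Resource | Always sufficient | Necessary for some circuit |
|---|---|---|
| Library settings | $2M_1$ | $M_1/d$ |
| Outcomes of a randomized record | $d+2$ | $d+2$ (for $d\ge2$, $n\ge4$) |
| Outcomes of a deterministic record | $\sqrt{2M_2}+2$ | $\sqrt{2M_1/d}-\frac12$ |
| Cells of a device-independent random partition, failure probability $\delta\le\frac12$ | $2M_2/\delta+2$ | $M_1/(4d\delta)$ |

Theorem 3.1 proves the square-root law for the criterion of [1]. Theorem 3.2 gives completion or executable refusal, Theorem 3.3 gives an explicit device-independent record, and Theorem 3.5 bounds the shot overhead.

Section 2 fixes the objects and evaluates the running example. Section 3 proves the upper bounds, and Section 4 constructs circuits for the lower bounds. Section 5 separates new from inherited arguments and states the limitations.

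## 2. Setting and the three-qubit running example

### 2.1 Objects and two notions of completeness

Let $\Theta\subseteq\mathbb R^d$ be a semianalytic set of admissible controls containing the baseline $0$ as a non-isolated point. Let $\rho_\theta$ be real-analytic near $0$ and a finite-dimensional density matrix for $\theta\in\Theta$. An *admissible arc* is a real-analytic curve with $\gamma(0)=0$ and $\gamma(t)\in\Theta$ for small $t>0$. Unless they concern an arc, the relations $\lesssim$ and $\asymp$ hold on $\Theta$ near $0$. Their constants may depend on the experiment.

An *experiment* is a family $p_\theta(y)=\operatorname{Tr}(E_y\rho_\theta)$ given by a POVM on a finite set $\mathcal Y$. Its *response* is $f(\theta)=p_\theta-p_0$. An outcome is *dark* if $p_0(y)=0$ and *bright* otherwise. Write $f^+$ for the bright part of $f$, $\ell(\theta)$ for the total dark probability, and $p_*$ for the least nonzero baseline probability. Set
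$$D_p(\theta)=1-\sum_y\sqrt{p_\theta(y)p_0(y)},\qquad D_\rho(\theta)=1-\|\sqrt{\rho_\theta}\sqrt{\rho_0}\|_1 .$$
As $\theta\to0$, distinguishing $\theta$ from $0$ with error at most $1/3$ takes on the order of $1/D_p$ shots of $p$. With unrestricted measurements it takes on the order of $1/D_\rho$ copies.

A *library* is a finite set of experiments, called settings. The *pool* of some settings chooses one uniformly and retains its label, so its distance $D$ is the average of theirs. A *target* $\Delta$ is either $D_\rho$ or the distance of a reference experiment.

A *record* is a control-independent Markov kernel $K$ on $\mathcal Y$. It is *deterministic* if it is a map $T$, equivalently a partition. We write $Kv$ for the pushforward of a signed vector. The *flagged record* $K^\flat$ sends all dark outcomes to one new symbol and applies $K$ to the others.

Let $\mathcal O$ be the local ring of real-analytic germs at $0$. For an ideal $J$ of a Noetherian local ring $(R,\mathfrak m)$, let $\overline J$ be its integral closure and $\mu(J)=\dim J/\mathfrak mJ$ its minimal number of generators.

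**Definition 2.1 (Completeness).** An experiment $p$ is *shot-complete for* $\Delta$ if $D_p\gtrsim\Delta$. A record $K$ of $p$ is *shot-complete* if $D_{Kp}\gtrsim D_p$. Its *overhead* is $\limsup_{\theta\to0}D_p/D_{Kp}$, taken where $D_p>0$. The record is *ideal-complete*, which is the criterion of [1], if the entries of $Kf$ and of $f$ generate ideals with the same integral closure.

**Lemma 2.2 (Normal forms and the dark flag).**

(a) $\frac18(\|f\|^2+\ell)\le D_p\le\frac1{2p_*}(\|f\|^2+\ell)$, where $\|\cdot\|$ is the Euclidean norm.

(b) $D_\rho\asymp\|\rho_\theta-\rho_0\|_2^2+\operatorname{Tr}(\Pi_0\rho_\theta)$, where $\Pi_0$ projects onto $\ker\rho_0$.

(c) If $K$ is ideal-complete, then $\|Kf\|\gtrsim\|f\|$. If $\|Kf\|\gtrsim\|f\|$, then $K^\flat$ is shot-complete.

*Proof.* We have
$$2D_p=\ell+\sum_{y\text{ bright}}\frac{f_y^2}{(\sqrt{p_\theta(y)}+\sqrt{p_0(y)})^2}.\tag{2.1}$$
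The denominators lie in $[p_*,4]$, and $\|f-f^+\|^2\le\ell$. This proves (a).

For the lower bound in (b), use $D_\rho\ge D_p$ and apply (a) to an informationally complete POVM and to $\{\Pi_0,1-\Pi_0\}$. For the upper bound, let $(\lambda_i,u_i)$ and $(\kappa_j,v_j)$ be the eigenpairs of $\rho_\theta$ and $\rho_0$. Then
$$2D_\rho\le\|\sqrt{\rho_\theta}-\sqrt{\rho_0}\|_2^2=\sum_{i,j}|\langle u_i,v_j\rangle|^2(\sqrt{\lambda_i}-\sqrt{\kappa_j})^2 .$$
The terms with $\kappa_j=0$ sum to $\operatorname{Tr}(\Pi_0\rho_\theta)$. In the others, $(\sqrt{\lambda_i}-\sqrt{\kappa_j})^2\le(\lambda_i-\kappa_j)^2/\kappa_j$, so their sum is $\lesssim\|\rho_\theta-\rho_0\|_2^2$.

For (c), integral dependence gives an equation $f_y^r+a_1f_y^{r-1}+\dots+a_r=0$ with $|a_i|\lesssim\|Kf\|^i$. Hence $|f_y|\lesssim\|Kf\|$. Next, $\|K(f-f^+)\|\le\ell$, so $\|Kf\|\gtrsim\|f\|$ implies $\|f\|\lesssim\|Kf^+\|+\ell$. Part (a) now gives
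$$D_{K^\flat p}\gtrsim\|Kf^+\|^2+\ell\gtrsim\|f\|^2+\ell\gtrsim D_p.\qquad\blacksquare$$

### 2.2 Circuit degree and limiting directions

A *$(d,n)$-circuit*, with $d,n\ge1$, passes a fixed state through arbitrary control-independent channels and through rotations $e^{-i\theta_jP/2}$ with $P=P^\dagger$ and $P^2=1$. Each control occurs in at most $n$ rotations. Any baseline can be moved to $0$ by absorbing fixed rotations into the channels.

One rotation acts on states affinely in $(\cos\theta_j,\sin\theta_j)$. Every outcome probability is therefore a trigonometric polynomial of degree at most $n$ in each control (compare [7]).

For a set $V$ of vectors, put
$$w_s(V)=\dim\operatorname{span}\{v^{\otimes s}:v\in V\}.$$
This number does not increase under linear maps, rescaling of vectors, or closure. For an analytic vector germ $g$, let $V(g)$ be the compact set of limit points of $g/\|g\|$ as $\theta\to0$ in $\Theta$.

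**Lemma 2.3 (Generator count).** Let the entries of $g$ be trigonometric polynomials of degree at most $n$ in each control, and let $J\subseteq\mathcal O$ be their ideal. For every $s\ge1$,
$$w_s(V(g))\le\mu(J^s)\le M_s .$$

*Proof.* Put $x_j=\tan(\theta_j/2)$ and multiply the generators by the unit $\prod_j(1+x_j^2)^n$. This shows that $J^s$ is generated by polynomials of degree at most $2sn$ in each $x_j$. Choose a minimal generating set $g_1,\dots,g_\mu$ among them.

These polynomials are linearly independent over $\mathbb R[x_1]$. Indeed, after division by a common power of $x_1$, a nontrivial relation would have a coefficient that is a unit of $\mathcal O$, contradicting minimality. They lie in the free $\mathbb R[x_1]$-module spanned by the monomials in $x_2,\dots,x_d$ with exponents at most $2sn$. Its rank is $M_s$, so $\mu\le M_s$.

Write $g^{\otimes s}=\sum_i g_iA_i$ with analytic tensors $A_i$. Each ratio $g_i/\|g\|^s$ is bounded near $0$. Dividing by $\|g\|^s$ and passing to subsequences places $v^{\otimes s}$ in the span of the $A_i(0)$ for every $v\in V(g)$. $\blacksquare$

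### 2.3 The two criteria on one three-qubit circuit

The circuit of [1] assigns to $100$, $010$ and $001$ the probabilities
$$\cos^2a\cos^2b,\qquad \sin^2a,\qquad \cos^2a\sin^2b.$$
Let $T$ record the first bit.

At the baseline $(0,0)$, we have $D_{Tp}=D_p=D_\rho=1-\cos a\cos b$ locally. The ideal of $Tf$ is generated by $\sin^2a+\cos^2a\sin^2b$. It is principal, hence integrally closed, and it omits $a^2$, which lies in the ideal $(a^2,b^2)$ of $f$. Thus $T$ is not ideal-complete, although no real arc witnesses a loss.

Now fix $a=\pi/4$ and use $b$ as the only control, with baseline $b=0$. Both ideals equal $(b^2)$, so $T$ is ideal-complete. However, $D_p\asymp b^2$ and $D_{Tp}\asymp b^4$, because $T$ merges a dark outcome with a bright one.

Neither criterion implies the other. We prove size bounds for both.

## 3. Theoretical development: small completions and executable refusal

### 3.1 A square-root law for response ideals

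Let $(R,\mathfrak m)$ be a Noetherian local domain. We use the valuative criterion [8, §6.8]: an element $g$ lies in $\overline J$ if and only if $v(g)\ge v(J)$ for every discrete valuation $v$ that is nonnegative on $R$ and positive on $\mathfrak m$.

Let finitely many elements $f_y\in\mathfrak m$ generate $I\ne0$. Call a partition of their index set *complete* if its block sums generate an ideal with integral closure $\overline I$. Call a pair of blocks *essential* if merging them destroys completeness.

**Theorem 3.1 (Square-root law).**

(a) If $I=J_1+\dots+J_L$, then at most $\mu(I)$ of the summands already generate $I$.

(b) A complete partition has at most $\mu(I^2)$ essential pairs. Consequently, merging inessential pairs in any order ends at a complete partition with $k$ blocks, where
$$\binom k2\le\mu(I^2).$$

(c) Start from singletons and merge a uniformly random pair of blocks until at most $k$ blocks remain. The result is complete with probability at least $1-2\mu(I^2)/k$.

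*Proof.* The images of the $J_i$ span $I/\mathfrak mI$, so at most $\mu(I)$ of them span it. Nakayama's lemma gives (a).

For (b), let $g_1,\dots,g_k$ be the block sums and let $\{i,j\}$ be essential. The valuative criterion provides a valuation $v=v_{ij}$ with
$$v(g_i+g_j)>v(I),\qquad v(g_l)>v(I)\quad(l\ne i,j).$$
Completeness gives $\min_l v(g_l)=v(I)$. Thus one of $g_i,g_j$ has value $v(I)$. The first inequality forces the other to have the same value, and so $v(g_ig_j)=2v(I)$.

Every other product $g_ag_b$ with $a\ne b$ has a factor indexed outside $\{i,j\}$. Its value therefore exceeds $2v(I)$. The same is true of every element of $\mathfrak mI^2$. It follows that in any relation
$$\sum_{a<b}c_{ab}\,g_ag_b\in\mathfrak mI^2,\qquad c_{ab}\in R,$$
the coefficient $c_{ij}$ cannot be a unit. Hence the products indexed by essential pairs are linearly independent in $I^2/\mathfrak mI^2$. When merging stops, all $\binom k2$ pairs are essential.

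For (c), a random merge in a complete partition with $j$ blocks fails with probability at most $\mu(I^2)/\binom j2$. Summing over $j>k$ gives at most $2\mu(I^2)/k$. $\blacksquare$

In the notation of [1], take $I=\mathfrak I_0+\sum_\ell\mathfrak J_\ell$. Whenever that library completes the target, part (a) replaces the bound $L$ by $\min\{L,\mu(I)\}$. Parts (b) and (c) then compress the outcomes.

At a baseline with full support and nonsingular Fisher matrix, $I=\mathfrak m$ and $\mu(I^2)=\binom{d+1}2$. Part (b) returns the optimal regular value $d+1$.

### 3.2 Completion or executable refusal

We use two further classical results.

- **Curve selection [9].** A point in the closure of a semianalytic set is the initial point of a real-analytic arc lying in the set for small positive time.
- **General reductions [10; 8, Chapter 8].** Let $f$ be a vector with entries in the maximal ideal of $\mathcal O$. For real matrices $A$ with $d$ rows outside a proper algebraic subset, the entries of $Af$ and of $f$ generate ideals with the same integral closure.

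**Theorem 3.2 (Small completion or executable refusal).** Fix a $(d,n)$-circuit, an admissible set, a finite library and a target $\Delta$. Exactly one of the following holds.

**(R)** There are an admissible arc $\gamma$ and an integer $r\ge1$ with $\Delta(\gamma(t))\asymp t^r$ such that distinguishing $\gamma(t)$ from $0$ requires $\Omega(t^{-r-1})$ shots. This applies to every protocol that measures fresh copies with adaptively chosen library settings.

**(C)** A pool of at most $2M_1$ settings is shot-complete for $\Delta$.

Moreover, every experiment on the circuit, including the pool in (C), has:

1. a shot-complete randomized record with at most $d+2$ outcomes;
2. a shot-complete deterministic record with at most $\sqrt{2M_2}+2$ outcomes;
3. for each $\delta\in(0,1)$, a random partition with at most $\lceil2M_2/\delta\rceil+1$ cells that is shot-complete with probability at least $1-\delta$. Its distribution depends only on $\delta,d,n$, the alphabet and the dark set.

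Ideal-complete records exist with one outcome fewer in each case. These records are also shot-complete if there are no dark outcomes.

*Proof.* By Lemma 2.2, the distance of the full pool and the target are comparable to analytic functions $\lambda$ and $\tau$. Both vanish at $0$ and are nonnegative on $\Theta$.

Suppose that $\lambda\gtrsim\tau$ fails. Then $(0,0)$ lies in the closure of the semianalytic set
$$\{(\theta,s):\theta\in\Theta,\ s>0,\ \lambda(\theta)<s\,\tau(\theta)\}.$$
Curve selection gives an arc $(\gamma(t),s(t))$ in this set. Along it, $\tau\asymp t^r$ for some finite $r\ge1$, and $s(t)=O(t)$. Therefore $\lambda=O(t^{r+1})$.

The largest distance $\eta$ of a single setting is then also $O(t^{r+1})$. Conditional on the past, an adaptive protocol chooses its next setting by the same rule under both hypotheses. By induction, the Hellinger affinity of its transcripts after $j$ shots is at least $(1-\eta)^j$. Error at most $1/3$ therefore requires $j=\Omega(1/\eta)$. This proves (R).

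Suppose instead that $\lambda\gtrsim\tau$. By Lemma 2.3 and Theorem 3.1(a), at most $M_1$ settings generate the response ideal of the full pool. At most $M_1$ further settings generate the ideal of all the settings' dark masses.

Let $f'$ and $\ell'$ be the response and dark mass of the pool of selected settings. The first selection gives $\|f\|\lesssim\|f'\|$. Since dark masses are nonnegative on $\Theta$, the second gives $\ell\lesssim\ell'$. Lemma 2.2(a) proves (C). Alternative (C) provides a test with $O(1/\Delta)$ shots, so it excludes (R).

It remains to construct the records. We may assume that $f\ne0$ as a germ. The first $d$ rows of the kernels with $d+1$ outputs form a set with nonempty interior. The theorem on general reductions therefore supplies an ideal-complete kernel. Theorem 3.1(b) and (c), with $\mu(I^2)\le M_2$, supply the other two ideal-complete records. Flagging adds at most one outcome and gives shot-completeness by Lemma 2.2(c). $\blacksquare$

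The proof also applies to an arbitrary analytic state family. In that case, replace $M_2$ by $\mu(I^2)$ and $2M_1$ by the sum of the generator numbers of the response ideal and the dark-mass ideal.

### 3.3 An explicit device-independent record

The random partition above may have a long description. For shot-completeness, limited independence suffices.

**Theorem 3.3 (Hashed records).** Let $p$ be an experiment on a $(d,n)$-circuit. Let $T:\mathcal Y\to\{1,\dots,k\}$, with $k\ge2$, have uniform four-wise independent values. Then $T^\flat$ is shot-complete with probability at least $1-2M_2/(k-1)$.

*Proof.* Put $V=V(f)$, and let $\Pi$ be the Frobenius-orthogonal projection onto $\operatorname{span}\{vv^\top:v\in V\}$. Let $A$ have zero diagonal and entries $A_{yy'}=\mathbf 1\{T(y)=T(y')\}$ for $y\neq y'$. Each $v\in V$ has norm one and coordinate sum zero. Hence
$$\|Tv\|^2=1-\frac1k+\langle A-\mathbb EA,vv^\top\rangle\ge1-\frac1k-Z,\qquad Z=\|\Pi(A-\mathbb EA)\|_F .$$

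The entries of $A$ above the diagonal are pairwise independent, with variance $(k-1)/k^2$. For a symmetric matrix $G$ of Frobenius norm one, it follows that
$$\mathbb E\langle A-\mathbb EA,G\rangle^2\le2(k-1)/k^2.$$
Summing over an orthonormal basis of the range of $\Pi$ and using Lemma 2.3 gives $\mathbb EZ^2\le2M_2(k-1)/k^2$.

By Markov's inequality, $Z<1-1/k$ except with probability at most $2M_2/(k-1)$. On that event $\|Tv\|$ is bounded below on $V$, so $\|Tf\|\gtrsim\|f\|$. Apply Lemma 2.2(c). $\blacksquare$

For $q$-bit outcomes and $k=2^r\le2^q$, one may keep $r$ fixed bits of a uniformly random polynomial of degree at most three over $\mathbb F_{2^q}$. This record is specified by $4q$ random bits and is computable in time polynomial in $q$.

### 3.4 Controlling the shot overhead

The constants obtained so far are uncontrolled. We now make them explicit while retaining the square root.

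**Lemma 3.4 (Stable partitions).** Let $V\subset\mathbb R^{\mathcal Y}$ be a nonempty set of unit vectors. Let $\nu\ge2$ be even, with $w_{2\nu}(V)\le2^\nu$. There is a partition $T$ with at most $2^{15}\nu^5\sqrt{w_2(V)}$ cells such that $\|Tv\|\ge\frac12$ for all $v\in V$.

*Proof.* We may assume that $V$ is compact. Put $\beta=1/(64\nu^3)$ and $r=128\nu^2$.

*Step 1: separate large coordinates.* Join distinct $y,y'$ by an edge if some $v\in V$ has $v_y^2>\beta$ and $v_{y'}^2>\beta$. Let $\Pi$ project onto $\operatorname{span}\{vv^\top:v\in V\}$. The matrices
$$F_{yy'}=(e_ye_{y'}^\top+e_{y'}e_y^\top)/\sqrt2$$
are orthonormal, so $\sum_{y<y'}\|\Pi F_{yy'}\|_F^2\le w_2$. Each edge contributes at least $\langle F_{yy'},vv^\top\rangle^2>2\beta^2$. There are thus at most $w_2/(2\beta^2)$ edges.

A proper colouring with the fewest colours has an edge between every two colour classes. It therefore uses at most $1+\sqrt{w_2}/\beta$ colours. Fix such a colouring.

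*Step 2: subdivide randomly.* Give each $y$ an independent uniform label in $\{1,\dots,r\}$ and an independent uniform sign $\sigma_y$. Let $T$ record colour, label and sign. It has at most
$$2r(1+\sqrt{w_2}/\beta)\le2^{15}\nu^5\sqrt{w_2}$$
cells. Write $y\sim y'$ if $y\ne y'$ and their colours and labels agree. Applying $a^2+b^2\ge(a-b)^2/2$ to each pair of cells that differ only in sign gives
$$\|Tv\|^2\ge\frac{1+Q(v)}2,\qquad Q(v)=\sum_{y\sim y'}\sigma_y\sigma_{y'}v_yv_{y'},\tag{3.1}$$
where the sum is over ordered pairs.

*Step 3: bound one vector.* Fix $v\in V$. Conditional on the labels, $\mathbb E_\sigma Q^2=2S$, where $S=\sum_{y\sim y'}v_y^2v_{y'}^2$. Bonami's inequality states that a polynomial of degree two in independent signs has $L^\nu$ norm at most $\nu-1$ times its $L^2$ norm [11, Theorem 9.21]. Therefore
$$\|Q(v)\|_{L^\nu}\le\nu\,(2\|S\|_{L^{\nu/2}})^{1/2}.$$

By Step 1, each pair $y\sim y'$ has a member whose squared coordinate is at most $\beta$. Thus
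$$S\le2\sum_yv_y^2\Lambda_y,\qquad \Lambda_y=\sum_{y'\sim y,\ v_{y'}^2\le\beta}v_{y'}^2 .$$
Given the label of $y$, the variable $\Lambda=\Lambda_y$ is a sum of independent variables $X_i\in[0,\beta]$ with total mean at most $1/r$. Independence gives
$$\mathbb E\Lambda^j=\sum_i\mathbb E[X_i\Lambda^{j-1}]\le r^{-1}\mathbb E(\Lambda+\beta)^{j-1}.$$
By induction, $\|\Lambda\|_{L^j}\le1/r+(j-1)\beta$. Minkowski's inequality now yields
$$\|S\|_{L^{\nu/2}}\le2(1/r+\nu\beta/2)=1/(32\nu^2).$$
Hence $\|Q(v)\|_{L^\nu}\le\frac14$.

*Step 4: pass to all vectors.* The homogeneous forms of degree $2\nu$ restrict to a space of functions on $V$ of dimension $w=w_{2\nu}$. Choose $v_1,\dots,v_w\in V$ maximizing the absolute determinant of the evaluation matrix of a basis. Cramer's rule gives $|P(v)|\le\sum_i|P(v_i)|$ for every such form $P$ and every $v\in V$. Taking $P=Q^\nu$ gives
$$\mathbb E\max_VQ^\nu\le w\,4^{-\nu}\le2^{-\nu}.$$
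Some choice of labels and signs therefore has $\max_V|Q|\le\frac12$. Equation (3.1) finishes the proof. $\blacksquare$

**Theorem 3.5 (Deterministic records with bounded overhead).** Let $p$ be an experiment on a $(d,n)$-circuit, and put $B=\log_2(2/p_*)$. Let $\nu$ be the least positive even integer with $(4\nu n+1)^d\le2^\nu$, so that $\nu=O(d\log(2dn))$. There is a deterministic record with
$$\text{at most }1+2^{15}B\nu^5\sqrt{M_2}\text{ outcomes and overhead at most }480\,M_1^4B .$$

*Proof.* Put the dark outcomes in one cell and work on the bright outcomes. Define $\chi(v)=\sum_yv_y^2/p_0(y)$. For a pushed-forward vector, $\chi$ uses the pushed-forward baseline. By Cauchy–Schwarz, pushforward cannot increase $\chi$. Equation (2.1) gives
$$D_p=\tfrac12\ell+\tfrac18(1+o(1))\chi(f^+),\tag{3.2}$$
and the same expansion holds for the record.

Put $V=V(f^+)$. If $V$ is empty, the dark flag suffices. Otherwise let $m=\dim\operatorname{span}V$, so that $m\le M_1$ by Lemma 2.3. By (3.2) and compactness, it is enough to construct $T$ with
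$$\chi(Tv)\ge\chi(v)/(480m^4B)\qquad(v\in V).\tag{3.3}$$

*Step 1: quantize the scores.* Choose a $\chi$-orthonormal basis $g_1,\dots,g_m$ of $\operatorname{span}V$, and put $s(y)=(g_i(y)/p_0(y))_i$. Then $\sum_yp_0(y)s(y)s(y)^\top$ is the identity matrix. In particular, $\|s(y)\|\le p_*^{-1/2}$.

The *level* of $y$ is the least integer $j\ge0$ with $\|s(y)\|\le2^j$. There are at most $2B$ levels. Let $P_j$ be the baseline mass of level $j$, and let $C_j$ be the sum of $p_0ss^\top$ over that level. Then $\sum_jC_j$ is the identity, and
$$\sum_j4^jP_j\le1+4m\le5m.$$

Let $K$ output the level $j$, a uniform index $i\in\{1,\dots,m\}$, and a sign with mean $s_i(y)/2^j$. It has $k_0\le4mB$ outputs. For $v=\sum_iu_ig_i$, the two outputs with given $(j,i)$ have total baseline mass $P_j/m$. Their entries in $Kv$ differ by $(C_ju)_i/(m2^j)$. Two applications of Cauchy–Schwarz, with sums over nonempty levels, give
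$$\chi(Kv)\ge\sum_j\frac{\|C_ju\|^2}{m4^jP_j}\ge\frac{\|u\|^2}{5m^2}=\frac{\chi(v)}{5m^2}.$$

*Step 2: remove the randomness.* Consider the polytope of kernels $K'$ with the same outputs such that $K'p_0=Kp_0$ and $K'g_i=Kg_i$ for all $i$. It is defined by nonnegativity, one normalization per bright outcome, and $k_0(m+1)$ further equations.

A vertex $K'$ has at most as many nonzero entries as there are equations. It therefore randomizes at most $k_0(m+1)$ outcomes. Let $S$ keep these outcomes as singletons and group the others by their output under $K'$. Then $S$ has $k_1\le k_0(m+2)\le12m^2B$ cells. Since $K'$ factors through $S$,
$$\chi(Sv)\ge\chi(K'v)\ge\chi(v)/(5m^2).$$

*Step 3: merge cells of comparable mass.* Sort the cells of $S$ into at most $B$ classes, with baseline masses in $(2^{-j-1},2^{-j}]$. In each class, apply Lemma 3.4 to the normalized nonzero restrictions $z$ of the vectors $Sv$, $v\in V$. If there are none, merge the class into one cell. The lemma applies because these sets have $w_s\le M_s$.

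Before merging, the class contributes at most $2^{j+1}\|z\|^2$ to $\chi$. Each merged cell has mass at most $k_12^{-j}$, so afterwards the class contributes at least $2^j\|z\|^2/(4k_1)$. The resulting record has the stated size and satisfies $\chi(Tv)\ge\chi(Sv)/(8k_1)$. This proves (3.3). $\blacksquare$

If each of $q$ measured bits is flipped independently with probability $\eta\in(0,\frac12]$, then $p_*\ge\eta^q$ and $B\le1+q\log_2(1/\eta)$. For fixed $d,n,\eta$, Theorem 3.5 replaces $q$ bits by $\log_2q+O(1)$ bits at overhead $O(q)$.

**Remark 3.6 (Finite control changes).** Apply Lemma 3.4 to all normalized nonzero responses on the control torus. Counting trigonometric monomials gives $w_s\le(2sn+1)^d$. Hence one partition with at most $2^{15}\nu^5(4n+1)^{d/2}$ cells satisfies
$$\|T(p_\theta-p_0)\|\ge\tfrac12\|p_\theta-p_0\|\qquad\text{for every }\theta.$$

## 4. Extremal circuits for the size bounds

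In this section $\Theta$ is a neighbourhood of $0$. We use a single circuit, which prepares $n$ copies of
$$\cos(\theta_j/2)|0\rangle+\sin(\theta_j/2)|1\rangle$$
for each $j$, using one rotation per qubit.

Let $N$ be the number of monomials in $d$ variables with total degree $dn$ and all exponents at most $2n$. It is the central, and largest, coefficient of $(1+z+\dots+z^{2n})^d$. Hence
$$N\ge\frac{(2n+1)^d}{2dn+1}\ge\frac{M_1}d .$$

**Lemma 4.1 (Prescribed responses).** There are admissible arcs $\gamma_1,\dots,\gamma_N$ with the following property. For any positive law $p_0$ and any zero-sum vectors $u_1,\dots,u_N$ on its alphabet, some experiment on this circuit has baseline law $p_0$ and satisfies
$$f(\gamma_i(t))=c_i(t)u_i,\qquad c_i(t)\asymp t^{dn}.$$

*Proof.* The $N$ monomials are linearly independent functions. We can therefore choose points $\xi_1,\dots,\xi_N\in\mathbb R^d$ and forms $\varphi_1,\dots,\varphi_N$ in their span with $\varphi_i(\xi_j)=\delta_{ij}$.

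For $x=\tan(\theta/2)$ and $0\le e\le2n$,
$$x^e/(1+x^2)^n=\sin^e(\theta/2)\cos^{2n-e}(\theta/2).$$
This is a product of $n$ entries of the real one-qubit density matrix, and so is the expectation of a product observable. Thus $\varphi_i(x)/\prod_j(1+x_j^2)^n$ is the expectation of a Hermitian operator $A_i$.

For small $\varepsilon>0$, the operators
$$E_y=p_0(y)\,1+\varepsilon\sum_iu_i(y)A_i$$
form a POVM. Define $\gamma_i$ by $x=t\xi_i$. Homogeneity of the forms gives the claim. $\blacksquare$

**Theorem 4.2 (Lower bounds).** The following hold on this circuit. Parts (a)–(c) hold for either notion of completeness.

(a) Some library needs all of its $N$ settings to reproduce the response of its pool.

(b) If $2\le k$ and $\binom k2\le N$, some experiment with $k$ outcomes has no complete noninjective deterministic record. In particular, more than $\sqrt{2N}-\frac12$ outcomes can be necessary. For this experiment $\mu(I^2)=\binom k2$, so Theorem 3.1(b) is sharp.

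(c) Suppose $|\mathcal Y|\ge2k$. For every distribution on partitions of $\mathcal Y$ with at most $k$ cells, there is a full-support experiment for which the partition is complete with probability at most $e^{-N/(2k)}$. Failure probability $\delta\le\frac12$ therefore requires $k\ge N/(4\delta)$.

(d) Some experiment with $p_*=1/(2N)$ has overhead at least $(N+1)/(k+1)$ under every deterministic record with $k$ outcomes.

(e) If $d\ge2$ and $n\ge4$, some experiment has no shot-complete randomized record with $d+1$ outcomes.

*Proof.* A record or sublibrary whose response vanishes on an arc where $f$ does not is incomplete in both senses.

(a) For setting $i$, use Lemma 4.1 with $u_i=(1,-1)$ and all other vectors zero. Only that setting responds along $\gamma_i$.

(b) Include all differences $e_y-e_{y'}$, $y<y'$, among the $u_i$. Every noninjective partition annihilates one of them. All pairs are therefore essential, and $\mu(I^2)\ge\binom k2$. The reverse inequality holds because $\sum_yf_y=0$, so $I$ has $k-1$ generators.

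(c) For a fixed partition, a uniformly random pair of distinct outcomes shares a cell with probability at least
$$\frac{|\mathcal Y|-k}{k(|\mathcal Y|-1)}\ge\frac1{2k}.$$
Draw $N$ such pairs independently. By averaging, there is a choice of pairs all of which are separated with probability at most $(1-1/(2k))^N$. Prescribe their differences in Lemma 4.1. The last assertion follows from $-\ln(1-\delta)\le2\delta$.

(d) On $\{0,\dots,N\}$, take $p_0(0)=\frac12$, $p_0(y)=1/(2N)$ for $y\ge1$, and $u_y=e_y-e_0$. Some cell contains at least $N/k$ of the outcomes $1,\dots,N$. For such an outcome $y$,
$$\chi(Tu_y)\le2k+2,\qquad \chi(u_y)=2N+2.$$
Apply (3.2) along $\gamma_y$.

(e) Use coordinates $x_j=\sin\theta_j$ and the law
$$p_\theta(*)=\ell=\varepsilon\sin^8(\theta_2/2),\qquad p_\theta(j,\pm)=\frac{1-\ell}{2d}\pm\varepsilon x_1x_j\quad(1\le j\le d).$$
It is realized as in Lemma 4.1, with $E_*=\varepsilon|1\rangle\langle1|^{\otimes4}$ on four qubits controlled by $\theta_2$. Lemma 2.2 gives $D_p\asymp x_1^2\|x\|^2+x_2^8$.

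Let $K$ have $d+1$ outputs. If $*$ is never sent to a dark output, then along $x=te_2$ we have $D_{Kp}=O(t^{16})$ and $D_p\asymp t^8$.

Otherwise at most $d$ outputs are bright. Write $Kf=x_1Ax+O(\ell)$. The matrix $A$ has zero rows at dark outputs and zero column sums, so its rank is at most $d-1$. Choose $u\ne0$ with $Au=0$, and take $x=tu+t^2e_1$. Then $|x_1|\gtrsim t^2$, and
$$D_p\gtrsim t^2x_1^2,\qquad D_{Kp}=O(t^4x_1^2+t^8)=O(t^4x_1^2).$$
In both cases $K$ is not shot-complete. $\blacksquare$

## 5. Discussion and conclusion

### 5.1 Relation to prior work and claim boundary

The response ideals, the completion problem and the running circuit come from [1]. The passage between real arcs and inequalities is the standard argument for real integral closure [12]. The $(d+1)$-outcome ideal-complete kernel is a direct application of Northcott and Rees [10], and Theorem 3.1(a) is Nakayama's lemma.

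The closest algebraic results that we know are the Schmitt–Vogel lemma [13] and its version for reductions [14]. They give sufficient conditions for block sums to generate an ideal up to radical or integral closure. Theorem 3.1 instead bounds the number of blocks for every generating set. Its part (c) combines the essential-pair bound with the analysis of Karger's random contraction algorithm [15].

Theorem 3.3 adapts the second-moment analysis of CountSketch [16,17]. Applied to the linear span of the limiting directions, that analysis uses order $M_1^2$ buckets. Our proof uses only their quadratic span and needs order $M_2\le2^{d-1}M_1$.

Step 4 of Lemma 3.4 is a norming-set argument. Altschuler and Parrilo connected such sets with Hilbert functions [18], and Zhang and Kileel used them to sketch varieties [19]. The sketches in [19] are oblivious. Theorem 4.2(c) shows that oblivious partitions cannot attain the square-root size, which here comes from the adapted colouring.

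In Theorem 3.5, dyadic score levels follow an idea used for pairs of laws [2,3]. The vertex argument is a finite form of the purification of Dvoretzky, Wald and Wolfowitz [20].

To our knowledge, the new results are the essential-pair bound, its stable counterpart, the resulting size and overhead bounds for circuits, and the lower bounds of Section 4.

### 5.2 Engineering interpretation and limitations

The three kinds of record require different resources. A randomized record uses fresh randomness on each shot. A hashed record uses one short seed and knowledge of the dark set, which is empty under independent readout flips. A square-root record uses knowledge of the device response, and we do not claim an efficient algorithm for finding it.

The size bounds have matching order in $n$ for fixed $d$, but their constants differ exponentially in $d$. For deterministic records the gap is at most $(d-1)/2+\frac12\log_2d+O(1)$ bits.

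Only Theorem 3.5 gives a uniform overhead bound. Theorem 4.2(d) shows that, for fixed $d\ge2$, overhead polynomial in $n$ is unavoidable at that record size. We have not determined the optimal power.

All comparisons are with one baseline. The degree bounds assume control-independent noise, although the bounds in terms of generator numbers hold for any analytic family. We do not change the finite-sample decision rule of [1], and we report no hardware data.

### 5.3 Conclusion

For shot-completeness, a failing library can always be refused along an admissible real arc. A successful library can be reduced to a number of settings and outcomes determined by the controls alone. For fixed $d$, deterministic records need order $n^{(d-1)/2}$ outcomes in the worst case, device-independent partitions need order $n^{d-1}$, and randomized records need at most $d+2$.
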